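\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}^{\mathcal{S}}}
\newcommand{\eqW}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\Slo}{\mathscr{S}}
\newcommand{\J}{J_{\infty}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
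\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title[Chiral algebras of class $\mathcal{S}$ and the Macdonald index]{Chiral algebras of class $\mathcal{S}$, the $R$-filtration and the Macdonald index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Macdonald index of the genus zero theories of class $\mc{S}$, predicted in physics as a sum over Macdonald polynomials, is the bigraded character of Arakawa's chiral algebras of class $\mc{S}$ with respect to a canonical filtration. This holds for every simple, simply connected group $G$. The associated graded Poisson vertex algebra is the ring of functions on the arc space of the regular part of the Moore-Tachikawa variety. We characterize the filtration by a maximality property and show that it is compatible with gluing. In particular, it is the only good filtration that reproduces both the Higgs branch and the Macdonald index, as the $R$-filtration of Beem and Rastelli is required to do.
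\end{abstract}

\maketitle

\section{Introduction}
Fix a simple, simply connected complex algebraic group $G$ with Lie algebra $\g$, maximal torus $T$ and exponents $d_1,\dots,d_r$. Arakawa \cite{A} constructed the genus zero chiral algebras of class $\mc{S}$. These are simple vertex algebras $\V_{G,b}$ with $b$ commuting actions of $\affg$ at the critical level. He computed their characters and found the Schur index of the corresponding four-dimensional theories.

The Schur index has a two-variable refinement, the {\em Macdonald index}. For the sphere with $b$ maximal punctures it is predicted to be
\begin{align}
\mc{I}_b(q,t;z_1,\dots,z_b)=\sum_{\lam\in P_+}\frac{1}{\langle P_\lam,P_\lam\rangle}
\left(\frac{\prod_{i=1}^r(t^{d_i+1};q)_\infty}{P_\lam(t^{\rho^\vee})}\right)^{b-2}
\prod_{k=1}^bK(z_k)P_\lam(z_k).
\label{eq:index}
\end{align}
Here $z_k\in T$, $P_\lam(z)=P_\lam(z;q,t)$ is the Macdonald polynomial, and $K(z)$ is an explicit infinite product (see Section \ref{sec:good}). The formula is due to Gadde, Rastelli, Razamat and Yan \cite{GRRY} in type $A$; see \cite{GRR} for a physical derivation and \cite{MST} for other types. At $t=q$ it becomes Arakawa's character formula.

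In this article we obtain \eqref{eq:index} from the vertex algebra. For $b\geq 3$ we construct a good filtration $\Gamma$ of $\V_{G,b}$ (Definition \ref{def:good}) such that
\begin{align}
&\gr_\Gamma\V_{G,b}\cong\mc{O}(\J W^\circ_b)\quad\text{as Poisson vertex algebras},\label{eq:main1}\\
&\ch\gr_\Gamma\V_{G,b}=\mc{I}_b(q,t;z_1,\dots,z_b)\label{eq:main2}
\end{align}
(Theorem \ref{Th:main}). Here $\J$ denotes the arc space, and $W_b^\circ$ is the smooth symplectic variety of Ginzburg and Kazhdan \cite{GK} whose affinization is the Moore-Tachikawa variety \cite{BFN}. Thus every function on $\J W_b^\circ$ is the symbol of a field.

The filtration is intrinsic. It is the largest good filtration for which the discriminant of the moment map does not become nilpotent (Theorem \ref{Th:unique}). From this we deduce that the gluing isomorphisms
\begin{align*}
\V_{G,b}\circ\V_{G,b'}\cong\V_{G,b+b'-2}
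\end{align*}
of \cite{A} are isomorphisms of filtered vertex algebras (Theorem \ref{Th:gluing}). The Macdonald index in higher genus then arises as an Euler characteristic (Remark \ref{Rem:genus}).

The problem comes from the 4d/2d duality \cite{BLLPRR,BPRR}. The operators that make up the vertex algebra of a 4d $\mc{N}=2$ superconformal field theory are graded by the conformal weight and by the $SU(2)_R$-charge, and the Macdonald index records both. The operator product respects only a filtration coming from the second grading, the {\em $R$-filtration}. Beem and Rastelli \cite{BR} raised the problem of recovering it from the vertex algebra. It is needed even to state the conditions that four-dimensional unitarity imposes on the vertex algebra \cite{ABLR}. For the theories considered here, it should be a good filtration whose first quotient is the coordinate ring of the Higgs branch and whose character is \eqref{eq:index}. Our results say that exactly one such filtration exists.

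Prescriptions for the $R$-filtration have been proposed in terms of strong generators \cite{Song}, free field realizations \cite{BMR} and arc spaces \cite{ABBST,KLS}. Jiang \cite{Jiang} proposed recovering one specialization of the Macdonald index from signatures. For Lagrangian theories the filtration is induced from free fields, and Beem and Garner \cite{BG} proved that it is graded unitary. This covers $G=SL_2$. To our knowledge, \eqref{eq:main2} was not known for any other $G$. Certain Lagrangian examples were realized as global sections over a smooth locus in \cite{ADS}, which is close in spirit to \eqref{eq:main1}. We do not prove that $\V_{G,b}$ is graded unitary, and we treat only maximal punctures.

The filtration $\Gamma$ is induced by Li's filtration of Arakawa's BRST complex, and it is easy to embed $\gr_\Gamma\V_{G,b}$ into $\mc{O}(\J W_b^\circ)$. The main work is to show that the character of the latter ring is at most $\mc{I}_b$. Equality then follows from the case $t=q$.

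To get this bound we realize $KP_\lam$ as the character of a filtered Weyl module at the critical level. The key point is that the contravariant Hermitian form on its simple quotient has alternating signs along the filtration. This sign pattern is modelled on the conjecture of Schmid and Vilonen \cite{SV} (see also \cite{DV}), although our proof is elementary. The K\"ahler-type identities that we use go back to \cite{FGZ,Tel}, and they underlie the proof of the strong Macdonald conjecture \cite{FGT}. Macdonald polynomials were categorified by complexes in \cite{Kh,KKM}. Theorem \ref{Th:PW} is a $t$-deformation of the Peter-Weyl theorem for current groups \cite{FKM}, which rests on \cite{CI}.

Section \ref{sec:good} contains the definitions. In Sections \ref{sec:hodge} and \ref{sec:weyl} we construct the filtrations of the simple modules and of the Weyl modules. Their associated graded modules are studied in Section \ref{sec:sheaves}, and in Section \ref{sec:KW} we show that those of the Weyl modules are recovered from their Kostant-Whittaker reductions. The main theorems are proved in Section \ref{sec:classS}. Appendix \ref{app} contains two examples.

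\section{Good filtrations and Macdonald polynomials}\label{sec:good}
The word {\em weight}, used alone, means conformal weight.

\begin{Def}\label{def:good}
Let $V=\bigoplus_\Delta V_\Delta$ be a vertex superalgebra graded by weight. A {\em good filtration} of $V$ is a decreasing filtration by graded subspaces $\Gamma^p$, with $\Gamma^p=V$ for $p\leq0$, such that for $a\in\Gamma^p$
\begin{align*}
a_{(n)}\Gamma^{p'}\subset\Gamma^{p+p'-n-1}\quad(n<0),\qquad
a_{(n)}\Gamma^{p'}\subset\Gamma^{p+p'-n}\quad(n\geq0).
\end{align*}
\end{Def}

The increasing filtration of \cite{BR,BG} corresponds to $\mf{F}_RV_\Delta=\Gamma^{\Delta-R}V_\Delta$. The space $\gr V=\bigoplus_p\Gamma^p/\Gamma^{p+1}$ is a Poisson vertex superalgebra. Li's filtration \cite{Li} is the smallest good filtration, so $\gr^0V$ is a quotient of Zhu's $C_2$-algebra $R_V$.

A vector of $\gr^pV_\Delta$ has {\em $q$-degree} $p$ and {\em $R$-degree} $R=\Delta-p$. The character $\ch$ of a bigraded space is the trace of $q^{\Delta-R}t^R$, refined by the action of a torus when there is one.

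\begin{Lem}\label{Lem:symbol}
Let $(C,Q_{(0)})$ be a differential graded vertex algebra with a good filtration. The induced filtration of $H^\bullet(C)$ is good. If $H^{-1}(\gr C)=0$, then taking symbols embeds $\gr H^0(C)$ into $H^0(\gr C)$ as a Poisson vertex algebra.
\end{Lem}
\begin{proof}
The differential preserves $\Gamma$, and the first assertion is clear. Let $x\in\Gamma^pC^0$ be a cocycle. If its symbol in $\gr^p$ is a coboundary, then $[x]\in\Gamma^{p+1}$. It remains to see that the map is well defined. Suppose that $x=Q_{(0)}y$ with $y\in\Gamma^{p'}$ and $p'<p$. The symbol of $y$ is a cocycle of degree $-1$, so we can change $y$ by a coboundary to make it lie in $\Gamma^{p'+1}$. After finitely many steps $y\in\Gamma^p$, so the symbol of $x$ is a coboundary.
\end{proof}

We identify $\g$ with $\g^*$ by the normalized invariant form. For $\lam$ in the set $P_+$ of dominant weights, $V_\lam$ is the simple $G$-module, $\chi_\lam$ is its character, and $V_{\lam^*}$ is its dual. For a $G$-module $E$ set $E[\lam]=\Hom_G(V_\lam,E)$. Put $c_\lam=(\lam+2\rho|\lam)/2$. We write $\mu\prec\lam$ if $c_\mu<c_\lam$, and $\mu\preceq\lam$ if $\mu\prec\lam$ or $\mu=\lam$. This order refines the dominance order.

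Let $(a;q)_\infty=\prod_{n\geq0}(1-aq^n)$, and set
\begin{align*}
K(z)=\prod_\beta(tz^\beta;q)_\infty^{-1},\qquad\Theta(z)=\prod_\beta(qz^\beta;q)_\infty,
\end{align*}
where $\beta$ runs over the $T$-weights of $\g$ with multiplicity. Let $\langle f,g\rangle$ be the coefficient of $\chi_0$ in $f(z)g(z^{-1})K(z)\Theta(z)$. Up to a constant factor this is Macdonald's scalar product with equal parameters.

The {\em Macdonald polynomials} $P_\lam$ \cite{Mac} are pairwise orthogonal, and $P_\lam-\chi_\lam$ is a combination of the $\chi_\mu$ with $\mu$ below $\lam$ in the dominance order. We expand the coefficients in $\Z[[q,t]]$. At $q=0$ we get the Hall-Littlewood polynomial, whose value at $t=1$ is the sum over the Weyl group orbit $W\lam$. At $t=q$ we have $P_\lam=\chi_\lam$ and $\langle P_\lam,P_\lam\rangle=1$, and the Weyl character formula gives
\begin{align}
\frac{\chi_\lam(q^{\rho^\vee})}{\prod_i(q^{d_i+1};q)_\infty}
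=q^{-\langle\lam,\rho^\vee\rangle}\,\frac{\prod_{\alpha>0}(1-q^{\langle\lam+\rho,\alpha^\vee\rangle})}{(q;q)_\infty^r}.
\label{eq:principal}
\end{align}

\section{Hermitian forms at the critical level}\label{sec:hodge}
We write $x_n=x\otimes s^n\in\affg$ for $x\in\g$, and set $\mf{u}=s\g[s]$ and $\mf{u}_-=s^{-1}\g[s^{-1}]$. The level is $-h^\vee$. Fix $\lam\in P_+$. Let $\bV$ be the Weyl module generated by $V_\lam$ in weight $0$, and let $\bL$ be its simple graded quotient.

\begin{Th}[\cite{FG1,FG2}, see also {\cite[Section 8]{A}}]\label{Th:FG}
The algebra $\mf{z}_\lam=\End_{\affg}(\bV)$ is a positively graded polynomial algebra with character $\prod_{\alpha>0}(1-q^{\langle\lam+\rho,\alpha^\vee\rangle})/(q;q)_\infty^r$. The module $\bV$ is free over $\mf{z}_\lam$, and $\bL=\bV/\mf{m}\bV$, where $\mf{m}$ is the augmentation ideal.
\end{Th}

More precisely, $\mf{z}_\lam$ is identified there with the ring of functions on the scheme of $\lam$-regular opers. This scheme is the base of a torsor under a prounipotent group whose total space is a pro-affine space. So $\mf{z}_\lam$ is formally smooth and, being connected graded, polynomial. Set $U=\mf{m}/\mf{m}^2$. The Koszul resolution of $\bL$ gives
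\begin{align}
H_i(\mf{u}_-,\bL)\cong V_\lam\otimes\textstyle\bigwedge^iU.\label{eq:homology}
\end{align}

For $M=\bV$ or $\bL$, let $C^i(M)=\bigwedge^i\mf{u}_-\otimes M$. It carries the differential $\partial$ of $\mf{u}_-$-homology. Since $\mf{u}_-$ is the graded dual of $\mf{u}$, it also carries the differential $d$ of $\mf{u}$-cohomology. Both preserve the total weight, and
\begin{align}
d\partial+\partial d=c_\lam-c_\mu\quad\text{on }C^\bullet(M)[\mu].\label{eq:laplace}
\end{align}
Indeed, for the integrable module of level $k$ with top space $V_\lam$, the left side acts in weight $\Delta$ by $c_\lam-c_\mu+(k+h^\vee)\Delta$. This is the Laplacian formula of Kostant, Garland and Kumar \cite[Section 3.4]{Ku}. For large integers $k$ that module agrees with the Weyl module in weights at most $\Delta$. The identity for Weyl modules is polynomial in $k$, so it holds for all $k$.

Let $x\mapsto-x^*$ be the compact conjugation of $\g$. The module $\bL$ has a non-degenerate Hermitian form $h$ which is positive on $V_\lam$ and for which $x_n$ is adjoint to $(x^*)_{-n}$. We extend $h$ to $C^\bullet(\bL)$ using the standard positive form on $\bigwedge\mf{u}_-$. Then $\partial$ is the $h$-adjoint of $d$.

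\begin{Th}\label{Th:hodge}
There is an $h$-orthogonal decomposition $\bL=\bigoplus_{p\geq0}\bL(p)$ into graded $G$-submodules such that $V_\lam\subset\bL(0)$, the form $(-1)^ph$ is positive definite on $\bL(p)$, and for $n>0$
\begin{align*}
x_n\bL(p)\subset\bL(p)\oplus\bL(p-1),\qquad x_{-n}\bL(p)\subset\bL(p)\oplus\bL(p+1).
\end{align*}
\end{Th}

We call $p$ the {\em Hodge degree}, and we give $\bigwedge\mf{u}_-$ Hodge degree $0$.

\begin{proof}
Let $\Delta>0$, and suppose that the decomposition has been constructed in weights less than $\Delta$. Fix $\mu$, and put $C^i=C^i(\bL)_\Delta[\mu]$ and $c=c_\lam-c_\mu$. We must decompose $C^0$.

The spaces $C^i$ with $i\geq1$ are already decomposed. Give them the positive form that equals $(-1)^ph$ in Hodge degree $p$, and let $\dagger$ denote the adjoint for this form. On these spaces
\begin{align}
d=d_0+d_1,\qquad\partial=d_0^\dagger-d_1^\dagger,\label{eq:components}
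\end{align}
where $d_j$ lowers the Hodge degree by $j$. We have $d_0^2=0$. The component of \eqref{eq:laplace} of Hodge degree $1$ gives $d_0d_1^\dagger+d_1^\dagger d_0=0$ on $C^2$.

Consider $E=\partial d$ on $C^1$. We have $E=E_++E_0-E_+^\dagger$, where
\begin{align*}
E_+=-d_1^\dagger d_0,\qquad E_0=d_0^\dagger d_0-d_1^\dagger d_1.
\end{align*}
Note that $d_0E_+=d_1^\dagger d_0^2=0$. By \eqref{eq:laplace} we have $E^2=cE$. Its homogeneous components give
\begin{align*}
E_+^2=0,\qquad E_0E_++E_+E_0=cE_+,\qquad E_0^2-cE_0=E_+^\dagger E_++E_+E_+^\dagger.
\end{align*}
Hence $E_0$ preserves $\im E_+^\dagger$. Choose an orthonormal basis of $\im E_+^\dagger$ consisting of homogeneous eigenvectors of $E_0$. For a basis vector $e\in C^1(p)$, write $E_0e=\alpha e$ and $E_+e=\gamma f$, where $\gamma>0$ and $f\in C^1(p+1)$ is a unit vector. The relations show that the vectors $f$ form an orthonormal basis of $\im E_+$, and that
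\begin{align*}
E_+^\dagger f=\gamma e,\qquad E_0f=\beta f,\qquad\alpha+\beta=c,\qquad\alpha\beta=-\gamma^2.
\end{align*}
Since $d_0f=0$, we have $\beta=-\|d_1f\|^2\leq0$. Therefore $\alpha>0$.

On the orthogonal complement of the planes $\C e+\C f$ we have $E=E_0$. So this complement is an orthogonal sum of homogeneous lines on which $E$ is $0$ or $c$.

The map $\partial:C^1\to C^0$ is surjective. The map $d:C^0\to C^1$ is injective, since $\bL$ is simple. Moreover $d\partial=c-E$ and $h(\partial y,\partial y')=h((c-E)y,y')$. So $C^0$ is the $h$-orthogonal direct sum of the images of our planes and lines. We assign Hodge degrees to these images.
\begin{itemize}
\item On a plane, $c-E$ has rank one and sends $f$ to $\gamma e+\alpha f$. So the image is $\C\partial f$, and $h(\partial f,\partial f)=(-1)^{p+1}\alpha$. We give it Hodge degree $p+1$.
\item For a line $\C y\subset C^1(p)$, either $\partial y=0$, or $d\partial y=cy\neq0$. In the second case $h(\partial y,\partial y)=c\,h(y,y)$. We give $\partial y$ Hodge degree $p$ if $c>0$, and $p+1$ if $c<0$.
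\end{itemize}
In each case the sign is as required, $\partial$ raises the Hodge degree by $0$ or $1$, and $d$ lowers it by $0$ or $1$. The components of $\partial:C^1\to C^0$ and $d:C^0\to C^1$ are the operators $x_{-n}$ and $x_n$, so the induction step is complete.
\end{proof}

Now \eqref{eq:components} holds on the whole of $C^\bullet(\bL)$, and $d_0^2=d_1^2=0$.

\begin{Co}\label{Co:harmonic}
Consider $C^\bullet(\bL)[\mu]$.
\begin{enumerate}
\item Let $\mu\neq\lam$. If $c_\mu\leq c_\lam$, then $d_0$ and $d_0^\dagger$ are exact. If $c_\mu\geq c_\lam$, then $d_1$ and $d_1^\dagger$ are exact.
\item Let $\mu=\lam$. The common kernel $\mc{H}=\bigoplus_{i,p}\mc{H}^i(p)$ of $d_0,d_1,d_0^\dagger,d_1^\dagger$ maps isomorphically to the homology of each of these four operators, and to that of $\partial$.
\end{enumerate}
\end{Co}
\begin{proof}
Let $\square_j=d_jd_j^\dagger+d_j^\dagger d_j\geq0$. The components of \eqref{eq:laplace} say that $\square_0-\square_1=c_\lam-c_\mu$ and that $d_0$ anticommutes with $d_1^\dagger$. This proves (1) when $c_\mu\neq c_\lam$. If $c_\mu=c_\lam$, then $\partial\partial^\dagger+\partial^\dagger\partial=2\square_0=2\square_1$. This gives (2), and together with \eqref{eq:homology} it gives the rest of (1).
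\end{proof}

\section{Filtrations of Weyl modules}\label{sec:weyl}
The Hodge degree defines two increasing filtrations of $\bL$, indexed by $\eps\in\{0,1\}$:
\begin{align*}
F_p\bL=\bigoplus_{j\leq p}\bL(j)\quad(\eps=1),\qquad F_p\bL=\bigoplus_{j\geq-p}\bL(j)\quad(\eps=0).
\end{align*}
In both cases $\partial$ has filtration degree at most $\eps$, and $d$ has filtration degree at most $1-\eps$. We denote their symbols by $\bar\partial$ and $\bar d$. Thus $(\bar d,\bar\partial)$ is $(d_0,-d_1^\dagger)$ for $\eps=1$, and $(d_1,d_0^\dagger)$ for $\eps=0$. Set
\begin{align*}
D_\mu=\begin{cases}d&\text{if }(2\eps-1)(c_\lam-c_\mu)>0,\\ \partial&\text{otherwise.}\end{cases}
\end{align*}
By Corollary \ref{Co:harmonic}, $\bar D_\mu$ is exact on $\gr C^\bullet(\bL)[\mu]$ for $\mu\neq\lam$. Also, $\mc{H}^0$ vanishes in positive weights. So on $C^\bullet(\bL)_\Delta[\mu]$ with $\Delta>0$ we have
\begin{align}
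F_pC^0=\begin{cases}\{v\mid dv\in F_{p+1-\eps}C^1\}&\text{if }D_\mu=d,\\ \partial F_{p-\eps}C^1&\text{if }D_\mu=\partial.\end{cases}
\label{eq:recursion}
\end{align}

We {\em define} a filtration of $\bV$ by placing $V_\lam$ in degree $0$ and using \eqref{eq:recursion} as a recursion on $\Delta$. It is finite in each weight, since $\partial$ maps onto $C^0$, and $d$ is injective on $C^0$ when $c_\mu\neq c_\lam$. By \eqref{eq:laplace} and induction, $d\partial$ has degree at most $1$ on $C^1$. It follows that $\partial$ and $d$ have degrees at most $\eps$ and $1-\eps$ on $C^\bullet(\bV)$ as well.

\begin{Lem}\label{Lem:hom}
Let $\phi$ be a homogeneous $\affg$-homomorphism from $\bV$ to $\bV$ or $\bL$. If $\phi(V_\lam)\subset F_a$, then $\phi(F_p\bV)\subset F_{p+a}$ for all $p$.
\end{Lem}
\begin{proof}
The map $\phi$ commutes with $d$ and $\partial$, so this follows from \eqref{eq:recursion} by induction on the weight.
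\end{proof}

So the inclusion $\mf{z}_\lam\subset\bV[\lam]$ makes $\mf{z}_\lam$ a filtered algebra, and $\bV$ a filtered $\mf{z}_\lam$-module. The exact sequence $0\to U\otimes\bL\to\bV/\mf{m}^2\bV\to\bL\to0$ gives connecting maps in $\mf{u}_-$-homology
\begin{align*}
\eta:\mc{H}^i\to U\otimes\mc{H}^{i-1}.
\end{align*}
The complex $(C^\bullet(\bV)[\lam],\partial)$ is a free resolution of $\C$ over $\mf{z}_\lam$. Hence $(S(U)\otimes\mc{H},\eta)$ is the Koszul complex, which is exact in positive weights. In particular $\eta:\mc{H}^1\to U$ is bijective, and we set $F_{p+\eps}U=\eta(F_p\mc{H}^1)$.

\begin{Th}\label{Th:weyl}
The following hold for $\eps=0,1$.
\begin{enumerate}
\item There are sections $U\to\mf{m}$ and $\bL\to\bV$, preserving the weight, the $G$-action and the filtration, such that $S(U)\otimes\bL\to\bV$ is an isomorphism of filtered vector spaces.
\item $\bar D_\mu$ is exact on $\gr C^\bullet(\bV)[\mu]$ in positive weights, for every $\mu$.
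\end{enumerate}
\end{Th}
\begin{proof}
We use induction on the weight, for both values of $\eps$ at once. Suppose that (1) holds in weights less than $\Delta$, where $\Delta>0$. All complexes below are taken in total weight $\Delta$ and in the multiplicity space of $V_\mu$. By hypothesis, the truncated complex $\gr C^{\geq1}(\bV)$ is filtered by the subcomplexes $\gr C^{\geq1}(\mf{m}^j\bV)$, with quotients $S^j(\gr U)\otimes\gr C^{\geq1}(\bL)$.

{\em Step 1. Exactness in degrees $i\geq2$.} For $\mu\neq\lam$ this follows from the filtration just described, and it holds for $\mf{m}\bV$ as well as for $\bV$.

Let $\mu=\lam$. For $i\geq2$ the map $\eta$ on $\mc{H}^i$ is computed inside $C^{\geq1}$, so it has degree at most $\eps$. The composite
\begin{align*}
\mc{H}^i\to U\otimes\mc{H}^{i-1}\cong\mc{H}^1\otimes\mc{H}^{i-1}
\end{align*}
therefore preserves $F$. This composite does not depend on $\eps$. It thus preserves both filtrations, and hence the Hodge degree. Consequently $\eta$ coincides with its own symbol. Now consider the spectral sequence of our filtration of $\gr C^{\geq1}(\bV)$. Its first term is $S(U)\otimes\mc{H}^i$ in degrees $i\geq2$, and it contains $S(U)\otimes\mc{H}^1$ in degree $1$. Its differential is the symbol of $\eta$, that is, the Koszul differential. So the second term vanishes in degrees $i\geq2$.

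{\em Step 2. Proof of (2).} The complex is exact in degree $0$ by \eqref{eq:recursion}. Its Euler characteristic is zero, since $\bV$ is free over the enveloping algebra of $\mf{u}_-$ on generators of weight $0$. So it is also exact in degree $1$.

{\em Step 3. The section on $\bL_\Delta$.} We need $F_pC^0(\bV)\to F_pC^0(\bL)$ to be surjective. If $D_\mu=\partial$, this follows from \eqref{eq:recursion}. If $D_\mu=d$, then for both modules $\gr C^0$ is the kernel of $\bar d$ on $\gr C^1$. The map between these kernels is surjective, because $\gr C^{\geq1}(\mf{m}\bV)$ is exact in degree $2$.

{\em Step 4. The section on $U_\Delta$.} Let $\mu=\lam$, and let $u=\eta(y)$ with $y\in F_p\mc{H}^1$. Lift $y$ to $\tilde y\in F_pC^1(\bV)$. Using the section $\bL\to\bV$, write
\begin{align*}
\partial\tilde y=\tilde u+v,\qquad\tilde u\in\mf{m},\quad v\in\mf{m}\otimes\bL_{>0}[\lam].
\end{align*}
Then $\tilde u$ lifts $u$. Moreover $\partial\tilde y\in F_{p+\eps}$, and $dv=d\partial\tilde y\in F_{p+1}$.

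Both tensor factors of $v$ have weight less than $\Delta$. So $v=\sum_jv_j$ with $v_j\in S^j(U)\otimes\bL_{>0}[\lam]$. If $v\neq0$, let $p'$ be its degree for the tensor product filtration, and let $j$ be minimal such that $v_j$ has degree $p'$. The $S^j(U)$-component of the image of $dv$ in $\gr_{p'+1-\eps}C^1(\bV)$ is $(1\otimes\bar d)\bar v_j$. This is nonzero, since $\mc{H}^0$ vanishes in positive weights. Hence $p'\leq p+\eps$. By Lemma \ref{Lem:hom} we get $v\in F_{p+\eps}\bV$, and so $\tilde u\in F_{p+\eps}$, as required.

{\em Step 5. Proof of (1).} The map $S(U)\otimes\bL\to\bV$ is bijective in weight $\Delta$ by Theorem \ref{Th:FG}, and it is filtered by Lemma \ref{Lem:hom}. So it suffices to compare the polynomials $[E]=\sum_p\xi^p\dim\gr_pE$ of the two sides. Put $w=\xi^\eps$ if $D_\mu=\partial$, and $w=\xi^{\eps-1}$ if $D_\mu=d$. Then
\begin{align*}
\sum_i(-w)^i[C^i(\bV)]=0=\sum_i(-w)^i[S(U)\otimes C^i(\bL)].
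\end{align*}
The first equality follows from (2). The second follows from Corollary \ref{Co:harmonic} and, for $\mu=\lam$, from the exactness of $(S(U)\otimes\mc{H},\eta)$, whose differential is homogeneous by Step 1. The terms with $i\geq1$ agree by the induction hypothesis. Hence so do the terms with $i=0$.
\end{proof}

\section{Equivariant sheaves on the arc space of $\g$}\label{sec:sheaves}
Let $\mc{A}=\mc{O}(\J\g)=S(\mf{u}_-)$, where $\mf{u}_-$ is regarded as the $\J G$-module $\g[s^{\pm1}]/\g[s]$. Let $\mc{C}$ be the category of $\J G$-equivariant $\mc{A}$-modules bigraded by weight and $R$-degree. Here $x_{-n}\in\mc{A}$ has bidegree $(n,1)$ for $n>0$, and $x_n$ has bidegree $(-n,0)$ for $n\geq0$. We abbreviate
\begin{align*}
\Tor(X)=\Tor^{\mc{A}}_\bullet(X,\C),\qquad H(X)=H^\bullet(\mf{u},X).
\end{align*}

Using the filtration with $\eps=1$, set
\begin{align*}
L_\lam=\gr\bL,\qquad M_\lam=\gr\bV,\qquad Z_\lam=S(\gr U).
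\end{align*}
Using the filtration with $\eps=0$, filter the antilinear contragredient dual of $\bV$ by the subspaces $(F_{-p-1}\bV)^\perp$, and let $N_\lam$ be the associated graded module. Then $L_\lam$, $M_\lam$ and $N_\lam$ are objects of $\mc{C}$, the $R$-degree being the filtration degree.

By Theorem \ref{Th:weyl}, the polynomial algebra $Z_\lam$ acts on $M_\lam$ by endomorphisms, and $M_\lam$ is free over $Z_\lam$ with fiber $L_\lam$. Both $M_\lam$ and $N_\lam$ have filtrations, finite in each weight, whose quotients are shifts of $L_\lam$.

\begin{Pro}\label{Pro:window}
Let $X$ be $L_\lam$, $M_\lam$ or $N_\lam$. Then $\Tor(X)[\mu]=0$ unless $\mu\preceq\lam$, and $H(X)[\mu]=0$ unless $\mu\succeq\lam$. Moreover $\Tor(M_\lam)[\lam]=H(N_\lam)[\lam]=\C$, and
\begin{align*}
\ch M_\lam=KP_\lam,\qquad\ch N_\lam=KP_\lam/\langle P_\lam,P_\lam\rangle.
\end{align*}
\end{Pro}
\begin{proof}
For $\eps=1$, the symbols $\bar\partial$ and $\bar d$ are the Koszul and Chevalley differentials, which compute $\Tor$ and $H$. So the vanishing holds for $L_\lam$ by Corollary \ref{Co:harmonic}, and hence also for $M_\lam$ and $N_\lam$. The statement for $\mu=\lam$ is Theorem \ref{Th:weyl} (2) for $\eps=1$, and its dual for $\eps=0$.

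Let $f=\ch X/K$. Then $f$ is the Euler characteristic of $\Tor(X)$, and $\langle f,\chi_\mu\rangle$ is that of $H(X)[\mu]$. So $f$ lies in the span of the $\chi_\mu$ with $\mu\preceq\lam$, and it is orthogonal to those with $\mu\prec\lam$. Hence $f$ is a multiple of $P_\lam$. For $M_\lam$ the coefficient of $\chi_\lam$ in $f$ is $1$, and for $N_\lam$ we have $\langle f,\chi_\lam\rangle=1$.
\end{proof}

In the rest of this section all objects have weights in $\Z_{\geq0}$. For $X\in\mc{C}$ and a bounded complex $X'$ in $\mc{C}$, put
\begin{align*}
X*X'=H(X\otimes^L_{\mc{A}}X')^G.
\end{align*}
The Koszul resolution $\mc{A}\otimes\bigwedge\mf{u}_-\otimes X\to X$ is a complex in $\mc{C}$. It is the union of the subcomplexes $\mc{A}\otimes(\bigwedge\mf{u}_-\otimes X)_{\leq\Delta}$, whose successive quotients are quasi-isomorphic to
\begin{align}
\mc{A}\otimes\Tor(X)_\Delta.\label{eq:devissage}
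\end{align}
So there is a spectral sequence, finite in each weight,
\begin{align}
\bigoplus_\nu\Tor(X)[\nu^*]\otimes H(X')[\nu]\Longrightarrow X*X'.\label{eq:ss}
\end{align}

\begin{Lem}\label{Lem:orth}
\begin{enumerate}
\item $N_{\mu^*}*M_\lam$ is $\C$ if $\mu=\lam$, and is zero otherwise.
\item If $H(X')[\nu]=0$ for all $\nu\prec\lam$, then $H^\bullet\RHom_{\mc{C}}(M_\lam,X')=H(X')[\lam]$ in each bidegree.
\item The graded endomorphism algebra of $M_\lam$ is $Z_\lam$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Apply \eqref{eq:ss} and Proposition \ref{Pro:window} with the two factors in either order. The result vanishes unless $\lam\preceq\mu$ and $\mu\preceq\lam$. For $\mu=\lam$ and $X=M_\lam$, the left side of \eqref{eq:ss} is $\C$.

(2) By adjunction, $\RHom(\mc{A}\otimes V_\nu,X')$ computes $H(X')[\nu]$. By \eqref{eq:devissage}, the cone of $\mc{A}\otimes V_\lam\to M_\lam$ is an increasing union of iterated extensions of shifts of $\mc{A}\otimes V_\nu$ with $\nu\prec\lam$. So $\RHom$ from this cone to $X'$ vanishes.

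(3) By (2) this algebra is $M_\lam^{\mf{u}}[\lam]$. It contains $Z_\lam$, and it is no larger because $L_\lam^{\mf{u}}[\lam]=\mc{H}^0=\C$.
\end{proof}

Fix a principal $\mf{sl}_2$-triple $\{e,2\rho^\vee,f\}$. Let $\sigma$ be the diagram automorphism of $G$ that fixes the triple and induces $\lam\mapsto\lam^*$. Define an anti-automorphism of $G$ by
\begin{align*}
\iota(g)=\Ad\rho^\vee(-1)\,(\sigma(g)^{-1}).
\end{align*}
Let $\bO=\mc{O}(\J(G\times\g))$. We regard it as an object of $\mc{C}$ through the action $a(g,x)=(ag,\Ad_ax)$. A second copy of $G$ acts on it by $a(g,x)=(g\iota(a),x)$. Finally, fix a total order $\leq$ on $P_+$ that refines $\preceq$.

\begin{Th}\label{Th:PW}
There is an exhaustive increasing filtration $\{\bO_{\leq\lam}\}_{\lam\in P_+}$ of $\bO$ in $\mc{C}$ with the following property. The quotient $\bO_\lam=\bO_{\leq\lam}/\bO_{<\lam}$ has an exhaustive increasing filtration with quotients $M_\lam\otimes E_{\lam,\Delta}$, $\Delta\in\Z_{\geq0}$. These filtrations are stable under the second copy of $G$, which acts on the bigraded spaces $E_{\lam,\Delta}$, and
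\begin{align*}
\sum_\Delta\ch E_{\lam,\Delta}=KP_\lam/\langle P_\lam,P_\lam\rangle.
\end{align*}
\end{Th}
\begin{proof}
Since $\bO=\mc{O}(\J G)\otimes\mc{A}$, the space $N_{\lam^*}*\bO$ is concentrated in cohomological degree $0$. It is $N_{\lam^*}$ with the $G$-action twisted by $a\mapsto\iota(a)^{-1}$. Let $E_{\lam,\Delta}$ be its part of weight $\Delta$. The character is as stated by Proposition \ref{Pro:window}.

We work equivariantly for the second copy of $G$, and use induction over the pairs $(\lam,\Delta)$ in lexicographic order. Suppose that we have a morphism $Y\to\bO$ in $\mc{C}$, with cone $Q$, such that:
\begin{itemize}
\item $Y$ is filtered with quotients $M_\nu\otimes E_{\nu,\Delta'}$, for $(\nu,\Delta')<(\lam,\Delta)$;
\item $H(Q)_{\Delta'}[\nu]=0$ for all these pairs.
\end{itemize}
By \eqref{eq:ss} and Proposition \ref{Pro:window}, $H(Q)_\Delta[\lam]=(N_{\lam^*}*Q)_\Delta$. By Lemma \ref{Lem:orth} (1), $(N_{\lam^*}*Y)_\Delta=0$. Hence $H(Q)_\Delta[\lam]=E_{\lam,\Delta}$, placed in cohomological degree $0$.

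By Lemma \ref{Lem:orth} (2), this identification comes from a morphism $\phi:M_\lam\otimes E_{\lam,\Delta}\to Q$ in the derived category. Its composite with the boundary morphism of the triangle $Y\to\bO\to Q$ defines an extension
\begin{align*}
0\to Y\to Y'\to M_\lam\otimes E_{\lam,\Delta}\to0
\end{align*}
in $\mc{C}$. By the octahedral axiom, $Y\to\bO$ extends to a morphism $Y'\to\bO$ whose cone is the cone of $\phi$. By Proposition \ref{Pro:window}, this cone has the required vanishing up to and including $(\lam,\Delta)$.

At limit stages we take unions, which commute with $H$ and $*$. In the end we obtain $Y\to\bO$ whose cone satisfies $H(Q)=0$. If $Q$ had nonzero cohomology, then $H(Q)$ would agree with it in its lowest weight. So $Y\cong\bO$.
\end{proof}

\section{Kostant-Whittaker reduction}\label{sec:KW}
Let $\Slo=f+\g^e$ be the Kostant slice, and let $\I\subset G\times\Slo$ be the universal centralizer. It is a smooth commutative group scheme over $\Slo$. The map $G\times\Slo\to\g_{reg}$, $(g,x)\mapsto\Ad_gx$, is a smooth surjective $\I$-torsor (see \cite{Ric}). Passing to jets, we see that $\J G\times\J\Slo\to\J\g_{reg}$ is a faithfully flat $\J\I$-torsor. We grade $\mc{O}(G\times\Slo)$ by the action $(g,x)\mapsto(g\rho^\vee(a)^{-1},a\Ad_{\rho^\vee(a)}x)$, allowing half-integral degrees.

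For $X\in\mc{C}$, and for a bigraded representation $E$ of the group scheme $\J\I$ over $\J\Slo$, set
\begin{align*}
\kappa(X)=X\otimes_{\mc{A}}\mc{O}(\J\Slo),\qquad
\Psi(E)=\{\phi\in\mc{O}(\J G)\otimes E\mid\phi(gj)=j^{-1}\phi(g),\ j\in\J\I\}.
\end{align*}
The $R$-degree on $\kappa(X)$ is shifted by the eigenvalue of $\rho^\vee$, so that the ideal of $\J\Slo$ is homogeneous. The $q$-degree is unchanged. By flat descent, $\kappa$ is exact, $\kappa\Psi(E)=E$, and
\begin{align}
\Psi\kappa(X)=H^0(\J\g_{reg},X).\label{eq:descent}
\end{align}
Since $\I$ is commutative, $\J\I$ acts on $\Psi(E)$ through $E$. So $\Psi$ can be iterated. It is left exact and commutes with increasing unions.

Let $B=\mc{O}(\g)^G$, and let $\delta\in B$ be the discriminant. The {\em generic $T$-weights} of $X$ are the $T$-weights of $X\otimes_{\mc{A}}\mc{O}(\J\mf{t}_{reg})$, where $\mf{t}$ is the Lie algebra of $T$. This restriction functor is also exact, and it kills $X$ only if $X[\delta^{-1}]=0$. Note that $\mc{O}(\J\Slo)=\mc{O}(\J\Spec B)$ acts on $M_\lam$ through $Z_\lam$, by Lemma \ref{Lem:orth} (3).

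\begin{Pro}\label{Pro:kappa}
\begin{enumerate}
\item $\kappa(M_\lam)$ is free of rank one over $Z_\lam$, and its character is $P_\lam(t^{\rho^\vee})/\prod_i(t^{d_i+1};q)_\infty$.
\item $M_\lam$ is free over $B$.
\item The set of generic $T$-weights of $M_\lam$ is $W\lam$.
\end{enumerate}
\end{Pro}
\begin{proof}
(1) Apply $\kappa$ to \eqref{eq:devissage}. Only finitely many $V_\mu$ occur in $\Tor(M_\lam)$, so only finitely many $\Delta$ contribute to each weight. This gives the character. By exactness, $\kappa(M_\lam)$ is free over $Z_\lam$ with fiber $\kappa(L_\lam)$. Setting $t=q$ and comparing \eqref{eq:principal} with Theorem \ref{Th:FG}, we get $\dim\kappa(L_\lam)=1$.

(2) All $q$-degrees in $M_\lam$ and $Z_\lam$ are non-negative. Let a superscript $0$ denote the part of $q$-degree $0$. The Hilbert series of $\kappa(M_\lam)^0$ is
\begin{align*}
P_\lam(t^{\rho^\vee};0,t)\Big/\prod_i(1-t^{d_i+1}).
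\end{align*}
Its numerator equals $|W\lam|$ at $t=1$, so it has a pole of order $r$ there. In particular, the generator of $\kappa(M_\lam)$ has $q$-degree $0$, and $\kappa(M_\lam)^0\cong Z_\lam^0$.

A PBW monomial of weight $\Delta$ in $\bV$ lies in $F_{\Delta-1}$ unless it involves only the modes $x_{-1}$. So $M_\lam^0$ is generated by $V_\lam$ over $\mc{O}(\g)$, and $Z_\lam^0$ is finite over $B$. As $Z_\lam^0$ is a polynomial algebra of Krull dimension $r$, it is free over $B$. Finally, $Z_\lam$ is free over $Z_\lam^0$, and $M_\lam$ is free over $Z_\lam$.

(3) The functor $\kappa$ kills the quotient of $M_\lam$ by the subobject $\mc{A}Z_\lam M_\lam^0$. So this quotient vanishes on $\J\g_{reg}$, and the generic $T$-weights are those of $M_\lam^0\otimes_{\mc{O}(\g)}\mc{O}(\mf{t}_{reg})$. This module is torsion-free by (2). By \eqref{eq:devissage}, its generic fiber has $T$-character $P_\lam(z;0,1)$, which is the sum over $W\lam$.
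\end{proof}

\begin{Th}\label{Th:reflexive}
The natural map $M_\lam\to\Psi\kappa(M_\lam)$ is an isomorphism.
\end{Th}
\begin{proof}
Let $H^i_{irr}$ denote local cohomology, of $\mc{O}(\g)$-modules, with support in $\g\setminus\g_{reg}$. By \eqref{eq:descent}, the kernel and cokernel of our map are $H^0_{irr}(M_\lam)$ and $H^1_{irr}(M_\lam)$. The kernel is zero because $\delta$ acts injectively.

{\em Step 1. The case $G=SL_2$.} We first show that $H^0_{irr}(L_\lam)=0$. Otherwise the common kernel of the $x_{-1}$ on $L_\lam$ is nonzero. This kernel is $\mf{u}$-stable, so it contains a nonzero bihomogeneous vector killed by $\mf{u}$. In other words, there is $0\neq v\in\bL(p)$ with $x_{-1}v\in\bL(p)$ and $x_1v\in\bL(p-1)$ for all $x$. For $x=x^*\neq0$ we have
\begin{align*}
-h^\vee(x|x)\,h(v,v)=h(x_{-1}v,x_{-1}v)-h(x_1v,x_1v).
\end{align*}
Multiply by $(-1)^p$. By Theorem \ref{Th:hodge}, the left side becomes negative and the right side non-negative, a contradiction.

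The module $M_\lam/\delta M_\lam$ has a separated filtration whose quotients are sums of shifts of $L_\lam$. So $H^0_{irr}(M_\lam/\delta M_\lam)=0$, and $\delta$ is injective on $H^1_{irr}(M_\lam)$. It is also locally nilpotent there. Hence $H^1_{irr}(M_\lam)=0$.

{\em Step 2. A consequence for $SL_2$.} Let $Y$ be a $\J SL_2$-equivariant $\mc{O}(\J\mf{sl}_2)$-module. For $n\geq-1$, let $\tau_nY$ be its largest equivariant submodule whose generic $T$-weights lie in $[-n,n]$. Consider the property
\begin{align}
H^1_{irr}(\tau_nY/\tau_{n'}Y)=0\quad\text{for all }n\geq n'.\label{eq:property}
\end{align}
It passes to direct sums, direct summands and increasing unions. For the module $\bO$ of $SL_2$ we have $\tau_n\bO=\bO_{\leq n}$ by Proposition \ref{Pro:kappa} (2) and (3). So this module satisfies \eqref{eq:property}, by Step 1 and Theorem \ref{Th:PW}.

{\em Step 3. The general case.} Let $\alpha$ be a simple root, let $SL_2\subset G$ be the corresponding subgroup, and let $\mf{l}=\mf{t}+\mf{sl}_2$. Let $\mf{l}^\circ\subset\mf{l}$ be the open set where $\det(\ad x|_{\g/\mf{l}})\neq0$. An element of $\mf{l}^\circ$ is regular in $\g$ if and only if its $\mf{sl}_2$-component is nonzero. The map $G\times\mf{l}^\circ\to\g$ is smooth. Hence the functor $X\mapsto X^{\mf{l}}=X\otimes_{\mc{A}}\mc{O}(\J\mf{l}^\circ)$ is exact on equivariant modules and commutes with $H^i_{irr}$.

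We have $\bO^{\mf{l}}=\mc{O}(\J G)\otimes\mc{O}(\J\mf{l}^\circ)$. The first factor is an injective $\J SL_2$-module, because it is cofree over the prounipotent radical. So it is a summand of a sum of copies of $\mc{O}(\J SL_2)$. The second factor is obtained from $\mc{O}(\J\mf{sl}_2)$ by adjoining invariant variables and inverting an invariant function. Therefore $\bO^{\mf{l}}$ satisfies \eqref{eq:property}.

Let $Y$ be an isotypic component of $\bO^{\mf{l}}$ for the subgroup $\ker\alpha\subset T$. Its generic $T$-weights lie in one coset of $\Z\alpha$. Since $\leq$ refines the dominance order, the set $\bigcup_{\mu\leq\lam}W\mu$ is saturated. So it meets this coset in a set of the form $\{\nu\mid|\langle\nu,\alpha^\vee\rangle|\leq n\}$. By Proposition \ref{Pro:kappa} (2) and (3), we get $Y\cap\bO_{\leq\lam}^{\mf{l}}=\tau_nY$. The same applies to $\bO_{<\lam}$. Hence $H^1_{irr}(\bO_\lam)^{\mf{l}}=0$.

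The image of $G\times\mf{l}^\circ$ in $\g$ is the preimage of an open subset of $\Spec B$. As $\alpha$ varies, these open subsets contain all primes $\mf{p}$ of height one. So $H^1_{irr}(\bO_\lam)_{\mf{p}}=0$ for all such $\mf{p}$. Now $M_\lam$ embeds in $\bO_\lam$ with a $B$-torsion-free quotient, so $H^1_{irr}(M_\lam)\subset H^1_{irr}(\bO_\lam)$. Thus $\Psi\kappa(M_\lam)$, which is a submodule of $M_\lam[\delta^{-1}]$, lies in $\bigcap_{\mf{p}}(M_\lam)_{\mf{p}}$. This intersection equals $M_\lam$, because $M_\lam$ is free over $B$.
\end{proof}

\begin{Co}\label{Co:Psi}
As a representation of $G$ and $\J\I$, we have $\Psi(\kappa M_\lam)\cong L_\lam'\otimes\kappa(M_\lam)$, where $L_\lam'$ is a bigraded $G$-module with
\begin{align*}
\ch L_\lam'=KP_\lam\cdot\frac{\prod_i(t^{d_i+1};q)_\infty}{P_\lam(t^{\rho^\vee})}.
\end{align*}
\end{Co}
\begin{proof}
The action of $\J\I$ on $\kappa(M_\lam)$ is $Z_\lam$-linear. By Proposition \ref{Pro:kappa} (1), it is therefore given by a character of $\J\I\times_{\J\Slo}\Spec Z_\lam$. The action on $\Psi(\kappa M_\lam)$ is given by the same character. By Theorem \ref{Th:reflexive}, $\Psi(\kappa M_\lam)=M_\lam\cong L_\lam\otimes Z_\lam$ as a module over $G$ and $Z_\lam$. So we may take for $L_\lam'$ a shift of $L_\lam$, and its character is $\ch M_\lam/\ch\kappa(M_\lam)$.
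\end{proof}

\section{The $R$-filtration of chiral algebras of class $\mc{S}$}\label{sec:classS}
Let $\I_b$ be the kernel of the multiplication map $\I\times_\Slo\dots\times_\Slo\I\to\I$, with $b$ factors. Following \cite{GK} (see also \cite{Bie,CM}), set
\begin{align*}
W_b^\circ=(G^b\times\Slo)/\I_b,\qquad A_b=\mc{O}(\J W_b^\circ)=\mc{O}(\J(G^b\times\Slo))^{\J\I_b}.
\end{align*}
The variety $W_b^\circ$ is a Hamiltonian reduction of $(G\times\Slo)^b$. It is smooth, irreducible and symplectic. Its $b$ moment maps make it an $\I$-torsor over the fiber product of $b$ copies of $\g_{reg}$ over $\Spec B$. By definition $A_b=\Psi(A_{b-1})$, where $\J\I$ acts on $A_1$ by $(j\phi)(g)=\phi(gj^{-1})$.

\begin{Pro}\label{Pro:bound}
For $b\geq3$ we have $\ch A_b\leq\mc{I}_b$ coefficientwise.
\end{Pro}
\begin{proof}
The differential of $\iota$ fixes $e$, $f$ and the invariant polynomials. So it fixes each $x\in\Slo$, and also the gradients of the invariant polynomials at $x$, which span the centralizer of $x$. The generic fiber of $\I$ is connected, so $\iota$ fixes $\I$ pointwise. Hence $\phi\mapsto\phi\circ\iota$ identifies $\kappa(\bO)$ with $A_1$, as bigraded representations of $G$ and $\J\I$.

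Thus $A_b=\Psi^{b-1}\kappa(\bO)$. Apply the left exact functor $\Psi^{b-1}\kappa$ to the filtration of Theorem \ref{Th:PW}. By Corollary \ref{Co:Psi} we get
\begin{align*}
\ch A_b\leq\sum_\lam\frac{K(z_1)P_\lam(z_1)}{\langle P_\lam,P_\lam\rangle}\,\ch\kappa(M_\lam)\prod_{k=2}^b\ch L'_\lam(z_k)=\mc{I}_b.
\end{align*}
This is the assertion.
\end{proof}

We recall the construction of \cite{A}. Let $\eqW$ be the principal Drinfeld-Sokolov reduction of the algebra of chiral differential operators on $G$ at the critical level. For Li's filtration, $\gr\eqW=\mc{O}(\J(G\times\Slo))$ \cite[Section 6]{A}. The generators $\mathsf{P}_1,\dots,\mathsf{P}_r$ of the Feigin-Frenkel center lie in $\eqW$, and their symbols are coordinates on $\Slo$. The center has an involution $\tau$ whose symbol is induced by $x\mapsto-x$. Let $C_b$ be the tensor product of $\eqW^{\otimes b}$ with $r(b-1)$ pairs of charged fermions $\psi_{i,j},\psi^*_{i,j}$. Then
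\begin{align*}
\V_{G,b}=H^0(C_b,Q_{(0)}),\qquad Q=\sum_{i=1}^{b-1}\sum_{j=1}^r\bigl(\mathsf{P}_j^{(i)}-\tau(\mathsf{P}_j)^{(i+1)}\bigr)\psi^*_{i,j}.
\end{align*}
We twist the even-numbered actions of $\affg$ by $\sigma$. This has the effect that $\lam$, rather than $\lam^*$, appears at every puncture. We use the following results.

\begin{Th}[\cite{A}]\label{Th:Arakawa}
Let $b,b'\geq3$.
\begin{enumerate}
\item $\V_{G,b}$ is simple, and $\sum_\Delta q^\Delta\dim(\V_{G,b})_\Delta=\mc{I}_b(q,q;1,\dots,1)$.
\item The restriction of $R_{\V_{G,b}}$ to $\Slo$ along $b-1$ of its moment maps is isomorphic to $\mc{O}(G\times\Slo)$.
\item The relative semi-infinite cohomology $\V_{G,b}\circ\V_{G,b'}$, taken for the diagonal action of $\affg$ at one puncture of each factor, is concentrated in degree $0$. It is isomorphic to $\V_{G,b+b'-2}$, compatibly with the remaining actions of $\affg$ up to twists by $\sigma$.
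\end{enumerate}
\end{Th}

Part (1) is \cite[Theorem 10.4, Proposition 10.5]{A} combined with \eqref{eq:principal}. Part (2) follows from \cite[Theorem 6.1, Proposition 10.3]{A}. Part (3) is \cite[Theorem 10.11]{A}.

Let $\Gamma$ be the good filtration of $\V_{G,b}$ induced by Li's filtration of $C_b$.

\begin{Th}\label{Th:main}
Let $b\geq3$. The filtration $\Gamma$ is finite in each weight. There is a $G^b$-equivariant isomorphism of bigraded Poisson vertex algebras
\begin{align*}
\gr_\Gamma\V_{G,b}\cong\mc{O}(\J W_b^\circ),
\end{align*}
and the character of both sides is the Macdonald index \eqref{eq:index}.
\end{Th}
\begin{proof}
The complex $\gr C_b$ is the tensor product of $\mc{O}(\J(G\times\Slo)^b)$ with an exterior algebra. Apply $\sigma$ to the even-numbered factors $G\times\Slo$. This removes $\tau$, because $\sigma$ and $x\mapsto-x$ act in the same way on $B$. Let $\varphi_{i,j}$ be the difference of the $j$-th coordinates on the $i$-th and $(i+1)$-th copies of $\Slo$.

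The differential is a sum of two terms. One is the Koszul differential of the $\varphi_{i,j}$ and their derivatives. These form a regular sequence that defines $\J(G^b\times\Slo)$. The other is the Chevalley differential of the commuting vector fields $(\varphi_{i,j})_{(n)}$, $n\geq0$. The double complex is bounded in each $q$-degree. Hence $H^{<0}(\gr C_b)=0$, and $H^0(\gr C_b)$ consists of the functions on $\J(G^b\times\Slo)$ killed by these vector fields.

The Hamiltonian flow of an invariant polynomial on $G\times\Slo$ is right translation along its gradient. So these vector fields span the Lie algebra of $\J\I_b$. The generic fiber of $\J\I_b$ is connected, and therefore $H^0(\gr C_b)=A_b$. By Lemma \ref{Lem:symbol} we get an embedding $\gr_\Gamma\V_{G,b}\hookrightarrow A_b$.

The subspace $\bigcap_p\Gamma^p$ is an ideal. It does not contain the vacuum, whose symbol is $1$. So it is zero, by simplicity. Theorem \ref{Th:Arakawa} (1) now shows that $\Gamma$ is finite in each weight, and that $\ch\gr_\Gamma\V_{G,b}$ and $\mc{I}_b$ agree at $t=q$, $z_k=1$. On the other hand, by Proposition \ref{Pro:bound},
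\begin{align*}
\ch\gr_\Gamma\V_{G,b}\leq\ch A_b\leq\mc{I}_b.
\end{align*}
Hence both inequalities are equalities, and the embedding is an isomorphism.
\end{proof}

In particular $\gr^0_\Gamma\V_{G,b}=\mc{O}(W_b^\circ)$, which is the coordinate ring of the Moore-Tachikawa variety \cite[Section 5]{BFN}. The pullbacks of the discriminant by the $b$ moment maps coincide in $R_{\V_{G,b}}$. We denote this element again by $\delta$.

\begin{Th}\label{Th:unique}
Let $b\geq3$, and let $\widetilde\Gamma$ be a good filtration of $V=\V_{G,b}$ such that $\delta$ is not nilpotent in $V/\widetilde\Gamma^1$. Then $\widetilde\Gamma^p\subset\Gamma^p$ for all $p$. If moreover $\ch\gr_{\widetilde\Gamma}V=\mc{I}_b$ at $z_1=\dots=z_b=1$, then $\widetilde\Gamma=\Gamma$.
\end{Th}
\begin{proof}
Restrict the surjection $R_V\to V/\Gamma^1=\mc{O}(W_b^\circ)$ to $\Slo$ along $b-1$ moment maps. This operation is exact. By Theorem \ref{Th:Arakawa} (2) and the identity $\kappa\Psi=\mathrm{id}$, we get a surjective endomorphism of the noetherian ring $\mc{O}(G\times\Slo)$, which must be bijective. So the kernel of $R_V\to V/\Gamma^1$ vanishes where these moment maps are regular. Thus each of its elements is killed by a power of $\delta$.

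Let $\mf{a}^p$ be the image of $\Gamma^p\cap\widetilde\Gamma^{p+1}$ in $\gr^p_\Gamma V$. We show by induction that $\mf{a}^p=0$ for all $p$, which gives $\widetilde\Gamma^{p+1}\subset\Gamma^{p+1}$. Let $X\subset W_b^\circ$ be the open set $\delta\neq0$. It is an irreducible smooth affine symplectic variety, and $\mc{O}(X)=\mc{O}(W_b^\circ)[\delta^{-1}]$.

The space $\mf{a}^0$ is a Poisson ideal of $\mc{O}(W_b^\circ)$. If it is nonzero, it contains a power of $\delta$, since $\mc{O}(X)$ is Poisson simple. By the first paragraph, a higher power of $\delta$ then lies in the image of $\widetilde\Gamma^1$ in $R_V$. This contradicts the hypothesis. So $\mf{a}^0=0$.

Let $p>0$. We argue as in the simplicity theorem of \cite{AM}. For $a\in\mc{O}(W_b^\circ)$ and $n>0$, Definition \ref{def:good} gives $a_{(n)}\mf{a}^p\subset\mf{a}^{p-n}=0$. On $A_b\subset\mc{O}(\J X)$, the operator $a_{(n)}$ is $s^n$ times the Hamiltonian vector field of $a$. Since $X$ is symplectic, these vector fields span the tangent spaces to the fibers of every jet scheme $J_mX\to X$. So the elements of $\mf{a}^p$ are functions on $X$. As they have positive $q$-degree, they vanish.

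The last assertion follows by comparing dimensions in each weight.
\end{proof}

\begin{Th}\label{Th:gluing}
Let $b,b'\geq3$. Filter the relative semi-infinite complex of $\V_{G,b}\otimes\V_{G,b'}$ by $\Gamma$ on the two factors and by Li's filtration on the ghosts. Then the induced filtration of $\V_{G,b}\circ\V_{G,b'}\cong\V_{G,b+b'-2}$ is $\Gamma$.
\end{Th}
\begin{proof}
The induced filtration $\widetilde\Gamma$ is good. In $q$-degree $0$, the associated graded complex is the $G$-invariant part of the Koszul complex of the diagonal moment map on $W_b^\circ\times W_{b'}^\circ$. If $\delta^n$ were zero modulo $\widetilde\Gamma^1$, it would be a boundary in this complex, and so it would vanish on the zero fiber of the diagonal moment map. But this fiber has points with $\delta\neq0$, because each moment map has image $\g_{reg}$. So $\delta$ is not nilpotent modulo $\widetilde\Gamma^1$.

The complex is finite-dimensional in each weight, and its cohomology lies in degree $0$. Hence the character of $\gr_{\widetilde\Gamma}$ is the Euler characteristic of the associated graded complex. The ghosts contribute the factor $\Theta/K$, and the coefficient of $\chi_0$ in $(\Theta/K)\cdot KP_\lam\cdot KP_\mu$ is $\langle P_\lam,P_{\mu^*}\rangle$. By Theorem \ref{Th:main} and orthogonality, the Euler characteristic at $z_k=1$ is $\mc{I}_{b+b'-2}$. Now apply Theorem \ref{Th:unique}.
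\end{proof}

\begin{Rem}\label{Rem:genus}
Let $2g-2+b>0$. Glue copies of $\V_{G,3}$ along a connected trivalent graph with $g$ loops and $b$ legs, twisting one of the two actions by $\sigma$ at each edge. The resulting semi-infinite cohomology is a chiral algebra of class $\mc{S}$ of genus $g$, and it inherits a good filtration. The computation in the last proof shows that the Euler characteristic of its associated graded space is
\begin{align*}
\sum_{\lam\in P_+}\langle P_\lam,P_\lam\rangle^{g-1}\left(\frac{\prod_i(t^{d_i+1};q)_\infty}{P_\lam(t^{\rho^\vee})}\right)^{2g-2+b}\prod_{k=1}^bK(z_k)P_\lam(z_k).
\end{align*}
This is the predicted Macdonald index in genus $g$.
\end{Rem}

\appendix
\section{Examples}\label{app}
Let $G=SL_2$. By \cite[Appendix A]{A}, $\V_{G,3}$ is the $\beta\gamma$-system of $(\C^2)^{\otimes3}$. Its associated graded Poisson vertex algebra for Li's filtration is $\mc{O}(\J\C^8)$, which is simple. So the natural map from it to $\gr_\Gamma\V_{G,3}$ is injective, and the two filtrations coincide. Theorem \ref{Th:main} then gives the identity
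\begin{align*}
\mc{I}_3=\prod_{\pm,\pm,\pm}(t^{1/2}z_1^{\pm1}z_2^{\pm1}z_3^{\pm1};q)_\infty^{-1}
\end{align*}
of \cite{GRRY}. By Theorem \ref{Th:gluing}, for $b\geq4$ the filtration $\Gamma$ is obtained from free fields by successive BRST reductions, as the $R$-filtration of a Lagrangian theory should be.

Let $G=SL_3$. Then $\V_{G,3}\cong L_{-3}(E_6)$ by \cite[Appendix A]{A}, and the Moore-Tachikawa variety is the closure of the minimal nilpotent orbit of $E_6$ \cite{BFN}. At $z_k=1$ we have
\begin{align*}
\mc{I}_3=1+78\,t+(2430\,t^2+79\,qt)+\cdots.
\end{align*}
In weight $2$, the space $\Gamma^1$ is spanned by the derivatives of the $78$ currents and by the conformal vector. The corresponding term of Li's filtration contains only the derivatives. Thus $\Gamma$ differs from Li's filtration of $\V_{G,3}$ itself, and it gives the stress tensor its physical $R$-charge $1$.

\end{document}
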